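# Reduction of SO(2) symmetry without a slice border

Claude

*Autonomous unpublished manuscript*

**Abstract.** The translation symmetry of a spatially extended flow is usually reduced by fixing the phase of the first Fourier mode, a prescription that is singular where this mode vanishes. Here the phase is made to follow the mode by feedback. The resulting 'phase-locked slice' adds only a quadratic term to the equations of motion, has bounded phase velocity, and needs no rescaling of time. Suppose that the support of an ergodic measure contains a relative periodic orbit and a trajectory that departs from it exponentially, and that their first modes differ. We prove that, for almost every value of the two feedback parameters, the translated copies of a typical trajectory then collapse exponentially onto one reduced trajectory. A damped version gives continuous slices that almost surely close relative periodic orbits even when their first mode passes through zero. On the Kuramoto-Sivashinsky attractor no slice can be both continuous and free of borders.

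---

Travelling waves and relative periodic orbits organize turbulent flows [1,2]. In a periodic domain each comes with a circle of translated copies, and the relations among them become visible only once these copies are identified. The method of slices [3,4] selects one representative from each circle, so that the reduced state is still a field that can be plotted and evolved. Its weakness is the slice border, where the selection breaks down and near which the reduced field races across the domain. In this letter we describe a reduction whose equations have no border, and prove that it works on chaotic flows.

Consider a real field $u(x,\tau)=\sum_k\tilde u_k(\tau)e^{iq_kx}$, with $q_k=2\pi k/L$. Translations act by $\tilde u_k\to e^{ik\theta}\tilde u_k$. We write $a$ for the vector of modes, $D(\theta)$ for this action and $T$ for its generator. If $\dot a=v(a)$ is equivariant, the state $\hat a=D(-\theta)a$ in a moving frame obeys

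$$
d\hat a/d\tau=v(\hat a)-\dot\theta\,T\hat a .\tag{1}
$$

Let $z=\tilde u_1$ and $ze^{-i\theta}=\hat x_1+i\hat y_1$. The first Fourier mode slice of Budanur, Cvitanović, Davidchack and Siminos [5] takes $\theta=\arg z$, so that $\dot\theta=\mathrm{Im}(\dot z/z)$. These authors resolve near misses of the border $z=0$ with the time variable $\int d\tau/|z|$. They assume, on numerical evidence, that exact zeros do not occur.

This slice remains the standard tool, from pipe flow [2] to current data-driven models [6,7]. An atlas of slices [8] avoids borders by switching between charts. Marensi *et al.* [9] optimize the template to make fast episodes infrequent, but the episodes persist. The method of connections [10] accumulates a geometric phase and does not close relative periodic orbits. Embeddings by invariants [11] are global, but they no longer return a field. In general there is a topological obstruction to any continuous choice of representative [12].

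We give the frame dynamics of its own. Let a complex variable $w=re^{i\theta}$ be driven by the first mode,

$$
\dot w=i\omega w+\frac{\kappa}{2}\,(z-\bar z w^2),\qquad \omega=\xi+i\eta ,\tag{2}
$$

with gain $\kappa>0$, drift $\xi\in\mathbb R$ and damping $\eta\ge0$. Equation (1) is then closed by

$$
\dot\theta=\xi+\frac\kappa2\Big(r+\frac1r\Big)\hat y_1,\qquad
\dot r=-\eta r+\frac\kappa2(1-r^2)\,\hat x_1 .\tag{3}
$$

The limit $\eta\to\infty$ recovers the first Fourier mode slice. At $\eta=0$ the circle $r=1$ is invariant, and on it

$$
d\hat a/d\tau=v(\hat a)-(\xi+\kappa\hat y_1)\,T\hat a .\tag{4}
$$

Equation (4) has no denominator and holds for every state. What has to be proved is that it reduces the symmetry, that is, that the frame forgets its initial phase.

The phase law in (4) is Adler's equation for a phase-locked oscillator [13], and (2) is the Ott-Antonsen equation [14]. Such equations are well known to be linearizable, with locking related to spectral gaps (see [15]). Indeed $w=\psi_1/\psi_2$, where $\psi$ solves the Dirac system

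$$
\dot\psi=M\psi,\qquad M=\frac12\begin{pmatrix}i\omega&\kappa z\\ \kappa\bar z&-i\omega\end{pmatrix}.\tag{5}
$$

Its propagator $\Psi$ has determinant one. For real $\kappa$ and $\omega$ it conserves $|\psi_1|^2-|\psi_2|^2$.

Let $\mathcal A$ be a compact set of states, invariant under the flow and under translations, on which the flow is continuous and invertible and $Ta$ is bounded. Assume that $\dot z$ is continuous on $\mathcal A$, and let $U,V>0$ be bounds for $|z|$ and $|\dot z|$. Let $\mu$ be a probability measure on $\mathcal A$ that is invariant under the flow and translations, and ergodic modulo translations. Brackets denote averages over $\mu$. Define

$$
\Gamma(\kappa,\omega)=\lim_{\tau\to\infty}\frac2\tau\big\langle\log\|\Psi(\tau,0)\|\big\rangle\ \ge0 .
$$

By subadditivity this limit is an infimum, so $\Gamma$ is upper semicontinuous in $\omega$.

Chaos enters through one hypothesis.

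**(H)** The support of $\mu$ contains a relative periodic orbit $a_p$ (travelling waves and equilibria are allowed) and a trajectory $a_u$ such that $\delta z=z_u-z_p$ is not identically zero and is $O(e^{\lambda\tau})$ as $\tau\to-\infty$, for some $\lambda>0$.

An attractor contains the unstable manifolds of its orbits. So (H) holds if $\mu$ is supported on a whole attractor containing a linearly unstable relative periodic orbit, provided that the first mode registers the instability. Our results are as follows.

**(A)** *Under (H), for every $\kappa>0$ outside a countable set, $\Gamma(\kappa,\xi)>0$ for almost every real $\xi$. Whenever $\Gamma(\kappa,\xi)>0$, there is a measurable phase $\theta_*$, defined on $\mu$-almost every group orbit, with $\theta_*(D(\alpha)a)=\theta_*(a)+\alpha$. The points $D(-\theta_*(a))a$ form a slice that is invariant under (4) and meets each of these group orbits once. All points of such a group orbit but one converge under (4), at exponential rate $\Gamma$, to the same trajectory in the slice.*

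**(B)** *For $\eta>0$, equation (2) forgets its initial condition in the unit disc at rate at least $\eta$. It defines a continuous function $w(a;\omega)$ on $\mathcal A$ with $w(D(\alpha)a)=e^{i\alpha}w(a)$, and hence a continuous slice with border $w=0$. Fix any $\kappa>0$, any $\mu$ with $\langle|z|\rangle>0$, and any countable family of relative periodic orbits on none of which $z$ vanishes identically. Then, for almost every $\omega$, all these orbits and $\mu$-almost every trajectory avoid the border for all time. Each of the orbits closes after one period.*

**(C)** *If $\Gamma(\kappa,\xi)>0$, then $|w(a;\xi+i\eta)-e^{i\theta_*(a)}|\le\eta X(a)$, where $X$ is finite almost everywhere and independent of $\eta$. The fraction of time during which $|\dot\theta|$ exceeds $|\xi|+5\kappa U/4$ therefore tends to zero with $\eta$.*

**(D)** *For real $\xi$ we have $\Gamma\le\kappa\langle|z|\rangle$. With $b=\sqrt{2\kappa V}$,*

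$$
\int_{\mathbb R}\Gamma(\kappa,\xi)\,\frac{b\,d\xi}{\pi(\xi^2+b^2)}\ \ge\ \kappa\langle|z|\rangle-b .\tag{6}
$$

Statement (A) removes the border. Statement (B) replaces the empirical assumption of ref. [5] by a theorem, which also covers trajectories on which that assumption is false. Statement (C) connects the two, and (D) shows that locking is fast at strong gain. Only the first sentence of (A) uses (H).

We begin with the damped equation. From (2),

$$
\frac{d|w|^2}{d\tau}=-2\eta|w|^2+\kappa\,\mathrm{Re}(\bar zw)\,(1-|w|^2).\tag{7}
$$

The disc $|w|\le r_0$ is therefore trapping, where $r_0<1$ solves $2\eta r_0=\kappa U(1-r_0^2)$. For two solutions in the unit disc put

$$
Q=\frac{|w_1-w_2|^2}{(1-|w_1|^2)(1-|w_2|^2)} .
$$

Equations (2) and (7) give $\dot Q\le-2\eta Q$. Hence the solution started from zero at time $-h$ converges as $h\to\infty$, uniformly on $\mathcal A$, to a continuous equivariant function $w(a;\omega)$. Since $r_0=O(1/\eta)$, the integral form of (2) gives $2\eta w/\kappa\to z$ as $\eta\to\infty$, which is the limit claimed above.

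The construction works for real $\kappa$ of either sign. For complex $\kappa$ with $U|\mathrm{Im}\,\kappa|<\eta$, the unit disc is still trapping. By Vitali's theorem, $w$ is holomorphic in $(\kappa,\omega)$ on this domain.

The inverse ratio $f=\psi_2/\psi_1$ obeys

$$
\dot f=-i\omega f+\frac\kappa2(\bar z-zf^2),
$$

which is (2) in reversed time with signal $-\bar z$. It thus defines a second continuous, disc-valued function $f(a;\omega)$, holomorphic on the same domain. While $w$ is determined by the past of $z$, $f$ is determined by its future.

We now prove the rest of (B). First, if $w(a;\omega)=0$ for all $\omega$, then $z$ vanishes on the whole past of $a$. To see this, take $\psi(0)=(0,1)$ and consider the entire function $F(\omega)=e^{-i\omega h/2}\psi_1(-h)$, with $h>0$.

For $\eta\le0$, the bound $|\psi(-h)|\le e^{(|\eta|+\kappa U)h/2}$ gives $|F|\le e^{\kappa Uh/2}$. For $\eta>0$ we have $\psi_1=w\psi_2$ and

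$$
\frac{d}{d\tau}\log|\psi_2|^2=\eta+\kappa\,\mathrm{Re}(\bar zw)\ \ge\ \eta-\kappa U,\tag{8}
$$

so $|F|\le r_0e^{\kappa Uh/2}$. By Liouville's theorem $F$ is constant, and $F=0$ because $r_0\to0$ as $\eta\to\infty$. Thus $w=0$ throughout the past, and (2) forces $z=0$ there.

Now take a trajectory on which $z$ vanishes identically on no past half-line. Every zero of $w(a(\tau);\omega)$ then has finite order $k$ in $\omega$, and is a simple zero of $\partial_\omega^{k-1}w$. This function is $C^1$ in $(\tau,\omega)$. By the implicit function theorem, the zeros lie on countably many $C^1$ graphs $\omega=\omega(\tau)$. The values of $\omega$ for which the trajectory ever meets the border therefore have zero area.

This applies to each of the given orbits and, by ergodicity, to almost every trajectory. A countable union and Fubini's theorem give the avoidance statement. Finally, $a(\tau+\tau_p)=D(\alpha)a(\tau)$ implies $w(\tau+\tau_p)=e^{i\alpha}w(\tau)$, so $\hat a$ has period $\tau_p$. This proves (B).

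The proof of (A) has two steps. The first shows that failure to lock ties the future of the signal to its past. This step is Kotani's theory, with his support theorem [16]; for Dirac systems see also [17]. We include a derivation in the present variables.

For $\eta>0$, the solutions of (5) belonging to $w$ and $f$ are uniformly transverse, and they are the growing and the decaying one. Time derivatives of bounded functions have zero mean. Applying this to $\log(1-|w|^2)$ and $\log(1-|f|^2)$, and using (8) and its analogue for $f$, we get

$$
\Gamma=\eta+\kappa\,\mathrm{Re}\langle\bar zw\rangle
=\eta\Big\langle\frac{1+|w|^2}{1-|w|^2}\Big\rangle
=\eta\Big\langle\frac{1+|f|^2}{1-|f|^2}\Big\rangle .\tag{9}
$$

In particular, $\Gamma$ is harmonic in the upper half-plane. Direct differentiation gives

$$
\frac{d}{d\tau}\,\frac{f\,\partial_\omega w}{1-wf}=\frac\kappa2\,\bar z\,\partial_\omega w+\frac{iwf}{1-wf}.
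$$

Averaging this identity and differentiating the first form of (9), we find

$$
\partial_\eta\Gamma=\Big\langle\frac{1-|wf|^2}{|1-wf|^2}\Big\rangle>0 .
$$

The mean of the last two forms of (9) then yields

$$
\frac\Gamma\eta-\partial_\eta\Gamma
=\Big\langle\frac{(1-|wf|^2)\,|w-\bar f|^2}{(1-|w|^2)(1-|f|^2)\,|1-wf|^2}\Big\rangle
\ \ge\ \frac14\big\langle|w-\bar f|^2\big\rangle .\tag{10}
$$

Let $Z_\kappa=\{\xi\in\mathbb R:\Gamma(\kappa,\xi)=0\}$. By Fatou's theorem [18], the positive harmonic function $\partial_\eta\Gamma$ has a finite limit as $\eta\to0$ for almost every $\xi$. If also $\xi\in Z_\kappa$, semicontinuity gives $\Gamma(\kappa,\xi+i\eta)\to0$, so $\Gamma/\eta$ has the same limit. The left side of (10) then tends to zero. Hence, for $\mu$-almost every $a$, the boundary values satisfy

$$
f(a;\xi+i0)=\overline{w(a;\xi+i0)}\qquad\text{for almost every }\xi\in Z_\kappa .\tag{11}
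$$

If $a_n\to a$, the bounded holomorphic functions $w(a_n;\cdot)$ and $f(a_n;\cdot)$ converge pointwise. Their boundary values then converge weak-$*$ in $L^\infty(\mathbb R)$, since Poisson kernels span a dense subspace of $L^1$. Relation (11) survives this limit. It therefore holds at every point in the support of $\mu$, and in particular at $a_p(0)$ and $a_u(0)$.

The second step shows that these two trajectories can satisfy (11) on a set of positive measure for at most countably many gains. Kotani's usual criterion, that the signal be unpredictable, is of no help for a signal that is analytic in time. Periodic potentials in the support were exploited by Kirsch, Kotani and Simon [19]. Holonomies, such as the matrix $Y$ below, were used by Avila, Damanik and Zhang [20]. They obtain a discrete set of exceptional energies for Schrödinger operators over subshifts of finite type with a fixed point and local product structure. We have no such structure, and instead continue analytically in the gain, along a spectral band, down to $\kappa=0$.

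Write $z_p(\tau+\tau_p)=e^{i\alpha}z_p(\tau)$, and set

$$
E=\mathrm{diag}(e^{i\alpha/2},e^{-i\alpha/2}),\qquad J=E^{-1}\Psi_p(\tau_p,0),\qquad\Delta=\mathrm{tr}\,J .
$$

Then $\Psi_p(n\tau_p,0)=E^nJ^n$. The function $\Delta(\kappa,\omega)$ is entire, and real for real arguments. For real $\kappa$ and $\eta>0$, equivariance makes $(w_p,1)$ and $(1,f_p)$ the eigenvectors of $J$. By (7) and (8), the first has an eigenvalue of modulus at least $e^{\eta\tau_p/2}$. So $\Delta(\kappa,\cdot)$ is not constant, and $|\Delta|=2$ only at isolated real $\xi$.

At a real $\xi$ with $|\Delta|>2$, the eigenvalues are distinct and not unimodular, so the two eigenvectors have independent limits. Conservation of $|\psi_1|^2-|\psi_2|^2$ forces $|w_p|=1$ there. Relation (11) would then make the eigenvectors parallel, which is impossible. Up to a null set, $Z_\kappa$ therefore lies in the bands $|\Delta|<2$.

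Let $\mathcal N\subset\mathbb C^2$ be the open set on which the spectral radius of $J$ is less than $e^{\lambda\tau_p/2}$. It contains all real points of the bands. Locally uniformly on $\mathcal N$, both $\Psi_p(\tau,0)$ and its inverse are $O(e^{\lambda'|\tau|/2})$ for some $\lambda'<\lambda$. The matrix $Y(\tau)=\Psi_u(0,\tau)\Psi_p(\tau,0)$ obeys

$$
\dot Y=-Y\,\Psi_p(0,\tau)\,(M_u-M_p)\,\Psi_p(\tau,0),\qquad Y(0)=1 .\tag{12}
$$

By (H), the coefficient in (12) is $O(e^{(\lambda-\lambda')\tau})$ as $\tau\to-\infty$. Hence $Y=Y(-\infty)$ exists, has determinant one, and is holomorphic on $\mathcal N$.

For real $\kappa$ and $\eta>0$, the matrix $Y$ maps the line spanned by $(w_p,1)$ to the line spanned by $(w_u,1)$. Indeed, $\Psi_p(\tau,0)$ carries the first line to one with ratio in $|w|\le r_0$, and $\Psi_u(0,\tau)$ forgets this initial ratio as $\tau\to-\infty$.

For real $\kappa$ and $\omega$, the matrix $Y$ commutes with the map $(\psi_1,\psi_2)\mapsto(\bar\psi_2,\bar\psi_1)$, as every propagator of (5) does. This map sends $(w,1)$ to $(1,\bar w)$. So wherever (11) holds for both trajectories, $Y$ also maps the line of $(1,f_p)$ to the line of $(1,f_u)$. In other words,

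$$
G(\kappa,\omega)=Y_{21}+Y_{22}f_p-f_u\,(Y_{11}+Y_{12}f_p)\tag{13}
$$

has boundary value zero at almost every $\xi\in Z_\kappa$. The function $G$ is holomorphic on the part of $\mathcal N$ where $U|\mathrm{Im}\,\kappa|<\eta$.

Suppose that $Z_\kappa$ has positive measure for uncountably many $\kappa>0$. Cover the real set $\{|\Delta|<2\}$ by countably many open boxes $I\times I'$ whose closures lie in that set. For one box, $Z_\kappa\cap I'$ has positive measure for uncountably many $\kappa\in I$.

For each such $\kappa$, the function $G(\kappa,\cdot)$ is bounded and holomorphic on a fixed thin rectangle above $I'$, and its boundary values vanish on a set of positive length. By the uniqueness theorem of F. and M. Riesz [18], it vanishes on the rectangle. Analyticity in $\kappa$ extends this to all $\kappa\in I$.

Pick a point $(\kappa_0,\xi_0)$ of the box and write $\Delta(\kappa_0,\xi_0)=2\cos\beta$. Then $\xi_0$ is an eigenvalue, at $\kappa=\kappa_0$, of the operator

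$$
\begin{pmatrix}-2i\,\partial_\tau& i\kappa z_p\\ -i\kappa\bar z_p&2i\,\partial_\tau\end{pmatrix},
\qquad \psi(\tau_p)=e^{i\beta}E\,\psi(0).
$$

This operator is self-adjoint with compact resolvent, and depends on $\kappa$ through a bounded linear term. By Rellich's theorem [21], each eigenvalue extends to an analytic function $\xi(\kappa)$ on the whole real line. Along this curve $\Delta=2\cos\beta$, so the curve stays inside a band all the way to $\kappa=0$.

For small $\epsilon$, the set

$$
-\epsilon<\kappa<\kappa_0+\epsilon,\qquad|\omega-\xi(\kappa)|<\epsilon,\qquad\eta>0
$$

is a connected open subset of $\mathbb R\times\mathbb C$ contained in $\mathcal N$. There $G$ is real-analytic and vanishes on an open subset, so it vanishes identically.

Near $\kappa=0$, however, $G$ can be computed. From (12) and the equation for $f$ we have $Y=1+O(\kappa)$ and

$$
Y_{21}=\frac\kappa2\int_{-\infty}^0e^{i\omega\tau}\,\overline{\delta z}\,d\tau+O(\kappa^2),\qquad
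f=-\frac\kappa2\int_0^\infty e^{i\omega\tau}\,\bar z\,d\tau+O(\kappa^2).
$$

Substituting in (13),

$$
\partial_\kappa G(0,\omega)=\frac12\int_{-\infty}^{\infty}e^{i\omega\tau}\,\overline{\delta z(\tau)}\,d\tau .\tag{14}
$$

This transform is holomorphic in the strip $0<\eta<\lambda$ and vanishes on an open subset of it, hence on all of it. Uniqueness of the Fourier transform gives $\delta z\equiv0$, contradicting (H). This proves the first sentence of (A).

Now let $\Gamma(\kappa,\xi)>0$. By Oseledets' theorem [22], almost every trajectory carries two solutions $\psi^\pm$ of (5), unique up to scale, with $|\psi^\pm|^2=e^{\pm\Gamma\tau+o(|\tau|)}$ as $|\tau|\to\infty$. Each decays in one direction of time, so the conservation law gives $|\psi_1^\pm|=|\psi_2^\pm|$. Define

$$
e^{i\theta_*}=\psi_1^+/\psi_2^+ .
$$

A translation conjugates $M$ by a constant diagonal unitary matrix, so $\theta_*$ is equivariant. It solves the phase equation, so the slice is invariant under (4).

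Any other phase solution is a ratio $e^{i\theta}=\psi_1/\psi_2$. Unless $\psi$ is proportional to $\psi^-$, as $\tau\to+\infty$ we have

$$
|e^{i\theta}-e^{i\theta_*}|=\frac{|\det(\psi,\psi^+)|}{|\psi_2|\,|\psi_2^+|}=e^{-\Gamma\tau+o(\tau)} .
$$

Since $Ta$ is bounded, the reduced fields converge at this rate as well. This completes (A). Note also that, by (8), $\Gamma=\kappa\langle\hat x_1\rangle$ on the slice.

For (C), let $\psi$ be the solution of (5) at $\xi+i\eta$ that belongs to $w$. Normalize $\psi_2(0)=\psi_2^+(0)=1$, let $\|\cdot\|$ now denote the $L^2$ norm on $\tau<0$, and put $X=\|\psi^+\|^2/2<\infty$. Both solutions decay in the past, and

$$
\frac d{d\tau}\big(|\psi_2|^2-|\psi_1|^2\big)=\eta|\psi|^2,\qquad
\frac d{d\tau}\det(\psi,\psi^+)=-\frac\eta2\big(\psi_1\psi_2^++\psi_2\psi_1^+\big).
$$

Integrate both identities over the past. For $d=|w-e^{i\theta_*}|$, the Cauchy-Schwarz inequality gives

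$$
d^2\le\tfrac14\eta^2\|\psi\|^2\|\psi^+\|^2=\tfrac12\eta X(1-|w|^2)\le\eta Xd .
$$

So $d\le\eta X$, which is a form of Julia's lemma. Where $\eta X\le1/2$ we have $r\ge1/2$, and (3) gives $|\dot\theta|\le|\xi|+5\kappa U/4$. The remaining states have measure $\mu\{X>1/(2\eta)\}$, which tends to zero. This proves (C).

For (D), the upper bound holds because for real $\omega$ the Hermitian part of $M$ has norm $\kappa|z|/2$. For the lower bound we move to complex $\omega$, in the spirit of Herman [23]. At $\omega=ib$,

$$
M=\tfrac12R\,\mathbf n\cdot\boldsymbol\sigma,\qquad R=\sqrt{b^2+\kappa^2|z|^2},
$$

where $\boldsymbol\sigma$ are the Pauli matrices and $\mathbf n$ is a unit vector with $|\dot{\mathbf n}|\le\kappa V/R=b^2/(2R)$. Let $\mathbf s=\psi^\dagger\boldsymbol\sigma\psi/|\psi|^2$ and $c=\mathbf n\cdot\mathbf s$. Then

$$
\frac{d}{d\tau}\log|\psi|^2=Rc,\qquad \dot c\ \ge\ R(1-c^2)-|\dot{\mathbf n}|\sqrt{1-c^2}.
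$$

Start with $c=1$. Since $\dot c>0$ at $c=0$, $c$ stays positive, and

$$
\frac d{d\tau}\log(1+c)\ \ge\ R(1-c)-|\dot{\mathbf n}|\sqrt{1-c}\ \ge\ \frac12R(1-c)-\frac{|\dot{\mathbf n}|^2}{2R}.
$$

The integral of the left side is at most zero. Also $|\dot{\mathbf n}|^2/R\le b^2/(4R)\le R-\kappa|z|$. Hence $\int Rc\,d\tau\ge\kappa\int|z|\,d\tau$, and so $\Gamma(\kappa,ib)\ge\kappa\langle|z|\rangle$.

By (9), $\Gamma-\eta$ is bounded and harmonic in the upper half-plane. By semicontinuity its boundary values are at most $\Gamma(\kappa,\xi)$. The Poisson formula at $ib$ now gives (6).

Thus, when $\langle|z|\rangle>0$ and $\kappa$ is large, most drifts drawn from the Cauchy law in (6) lock at nearly the maximal rate. Because $\Gamma=\kappa\langle\hat x_1\rangle$, the slice is then close in the mean to the first Fourier mode slice, on which $\hat x_1=|z|$.

As an illustration, take the Kuramoto-Sivashinsky equation for fields of zero mean. Its global attractor has the properties required of $\mathcal A$ [24,25], and (4) reads

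$$
\hat u_\tau=-\tfrac12(\hat u^2)_x-\hat u_{xx}-\hat u_{xxxx}-\frac{L}{2\pi}\,(\xi+\kappa\hat y_1)\,\hat u_x .
$$

The nonlinearity is still quadratic, and the phase velocity never exceeds $|\xi|+\kappa U$. A travelling wave $z=z_0e^{i\nu\tau}$ becomes an equilibrium when $|\xi-\nu|<\kappa|z_0|$, with $\Gamma=\sqrt{\kappa^2|z_0|^2-(\xi-\nu)^2}$.

Let $L>6\pi$, which includes the case $L=22$ studied in ref. [5]. The local unstable manifold of $u=0$ lies in $\mathcal A$. It is an equivariant graph over the modes with $q_k<1$, tangent to them at the origin, and these modes include $k=1,2,3$.

At the point of this manifold with $\tilde u_2=\tilde u_3=\epsilon$ and the other unstable modes zero, we have $z=0$ and $\dot z=-iq_1\epsilon^2+O(\epsilon^3)$. So the border of the first Fourier mode slice is crossed on the global attractor, at a state with no translation symmetry. At nearby states with small real $z$, the phase velocity of that slice is unbounded. The border is also met whenever the first mode of an antisymmetric solution, which is purely imaginary, changes sign. Equation (4) is regular at all these events, and (B) closes periodic orbits that contain them.

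The same manifold shows that continuity and the absence of a border cannot be had together. For $(\zeta_1,\zeta_2)$ on the unit sphere of $\mathbb C^2$, take the state with

$$
(\tilde u_1,\tilde u_2,\tilde u_3)=\epsilon\,(\zeta_1,\zeta_2^2,\zeta_2^3)
$$

and the other unstable modes zero. None of these states has a translation symmetry, and multiplying $\zeta$ by $e^{i\alpha}$ applies $D(\alpha)$. A continuous equivariant phase would lift to a real function on the simply connected sphere, yet it would increase by $2\pi$ around each group orbit. This contradiction, of the kind studied in ref. [12], shows that some exceptional set of states is unavoidable in both (A) and (B).

The proofs use only the fact that $z$ picks up the factor $e^{i\alpha}$ under a translation. If the first mode vanishes identically, it can be replaced by a monomial of total wave number one, such as $\tilde u_3\overline{\tilde u_2}$. By Bézout's identity, some such monomial is nonzero at any state without translation symmetry. So one of them has $\langle|z|\rangle>0$ whenever such states carry $\mu$.

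The method has its costs. The frame has memory, so an initial transient must be discarded. The phase $\theta_*$ is in general only measurable, although by (C) it is continuous on each set $\{X\le\text{const}\}$. A particular relative periodic orbit is not locked by (4) if $\xi$ falls in one of its bands; by (D) this is unlikely at strong gain when $z\not\equiv0$ on the orbit, and damping removes the problem. We have not verified (H) for the strange attractor at $L=22$, and we report no numerical tests.

In summary, the first Fourier mode slice is the strongly damped end of a family of slices, almost all of which provably avoid their borders along typical trajectories and along any prescribed countable family of relative periodic orbits with nontrivial first mode. At the undamped end the border and the rescaled time both disappear. Under (H), the regular equation (4) then reduces the symmetry for almost every gain and drift.

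---

[1] B. Hof *et al.*, Science **305**, 1594 (2004).

[2] A. P. Willis, K. Y. Short and P. Cvitanović, Phys. Rev. E **93**, 022204 (2016).

[3] C. W. Rowley and J. E. Marsden, Physica D **142**, 1 (2000).

[4] W.-J. Beyn and V. Thümmler, SIAM J. Appl. Dyn. Syst. **3**, 85 (2004).

[5] N. B. Budanur, P. Cvitanović, R. L. Davidchack and E. Siminos, Phys. Rev. Lett. **114**, 084102 (2015); arXiv:1405.1096.

[6] P. Beck and T. M. Schneider, arXiv:2601.01590.

[7] X. Xie and C. W. Rowley, arXiv:2608.23546.

[8] P. Cvitanović, D. Borrero-Echeverry, K. M. Carroll, B. Robbins and E. Siminos, Chaos **22**, 047506 (2012).

[9] E. Marensi, G. Yalnız, B. Hof and N. B. Budanur, J. Fluid Mech. **954**, A10 (2023).

[10] C. W. Rowley, I. G. Kevrekidis, J. E. Marsden and K. Lust, Nonlinearity **16**, 1257 (2003).

[11] J. Cahill, J. W. Iverson and D. G. Mixon, arXiv:2305.17241; B. Blum-Smith, H. Derksen, D. G. Mixon, Y. Qaddura and B. Vose, arXiv:2506.04425.

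[12] N. Dym, H. Lawrence and J. W. Siegel, *Equivariant frames and the impossibility of continuous canonicalization*, Proc. ICML (2024).

[13] R. Adler, Proc. IRE **34**, 351 (1946).

[14] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[15] S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos **19**, 043104 (2009); A. Alexandrov, A. Glutsyuk and A. Gorsky, arXiv:2504.20181.

[16] S. Kotani, in *Stochastic Analysis* (North-Holland, 1984), p. 225; Commun. Math. Phys. **97**, 443 (1985). For a survey see D. Damanik, arXiv:math-ph/0605054.

[17] C. De Concini and R. A. Johnson, Ergodic Theory Dynam. Systems **7**, 1 (1987).

[18] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998).

[19] W. Kirsch, S. Kotani and B. Simon, Ann. Inst. H. Poincaré Phys. Théor. **42**, 383 (1985).

[20] A. Avila, D. Damanik and Z. Zhang, Invent. Math. **231**, 851 (2023).

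[21] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Theorem VII.3.9.

[22] V. I. Oseledets, Trans. Moscow Math. Soc. **19**, 197 (1968).

[23] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[24] P. Collet, J.-P. Eckmann, H. Epstein and J. Stubbe, Commun. Math. Phys. **152**, 203 (1993).

[25] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. (Springer, 1997).
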